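# Uniqueness of blow-ups in the Alt–Phillips problem beyond translational cones

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $0<\gamma<2$, and let $u\ge0$ be a local minimizer of $\int|\nabla u|^2+u^\gamma$ in an open subset of $\mathbb R^d$. Put
$$\beta=\frac2{2-\gamma},\qquad f(\tau)=\frac\gamma2\tau^{\gamma-1},\qquad \lambda_n(\mu)=\mu(\mu+n-2).$$
At a free boundary point, taken to be $0$, the limits of $u_r(x)=r^{-\beta}u(rx)$ as $r\to0$ are called *blow-ups*. They are nonzero $\beta$-homogeneous minimizers, or *cones* [AP, W]. If one blow-up is a half-space solution $c(x\cdot\nu)_+^\beta$, it is unique and the point is *regular*. The other points are *singular*.

For $1<\gamma<2$, minimizers are exactly the nonnegative solutions of $\Delta u=f(u)$. Every cone is then a half-space solution or belongs to a class $\mathcal B_\ell$, $0\le\ell\le d-1$ ([AP, Bo]; see [CT, Prop. 2.8]). Here $b\in\mathcal B_\ell$ means that $\Lambda=\{b=0\}$ is an $\ell$-dimensional subspace, the *spine*, and that $b$ is invariant under translations along $\Lambda$. For $\ell\le d-2$, put $B=b|_{\Lambda^\perp}$. The cone is *translational* if every $(\beta-1)$-homogeneous solution of $\Delta v=f'(B)v$ is a directional derivative of $B$.

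Let $\mathcal N$ be the set of free boundary points with more than one blow-up. For $\gamma>1$, let $S_\ell$ be the set of singular points all of whose blow-ups have spine dimension at most $\ell$.

### Previous results

Uniqueness for $\gamma=1$ is due to Caffarelli [Ca]. For the other exponents in $(0,2)$, the best results I know are those of Carducci and Tortone [CT, Thm. 1.1, Cor. 1.2, Prop. 7.7].

- A blow-up that is positive away from $0$ is unique. For $\gamma>1$, so is a blow-up that lies in $\mathcal B_{d-1}$ or is translational.
- For $\gamma>1$, a cone with $n=d-\ell\ge2$ is translational if $n\le3$ or $\gamma<\frac32+\frac1{2n}$. Hence
$$\text{all blow-ups at points of }\mathcal N\text{ have spine dimension between }1\text{ and }d-4.\tag{1.1}$$
By dimension reduction, $\dim_{\mathcal H}\mathcal N\le d-4$.
- In the ranges where this gives $\mathcal N=\emptyset$, the intermediate strata are locally covered by $C^{1,\log}$ manifolds.

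They ask whether every positive cone is translational [CT, §1.6.4]. For $\gamma<1$, their theorem covers no singular cone with a free boundary away from the vertex. In the one-phase problem ($\gamma=0$), cones with an isolated singularity were treated in [ESV, CV].

### New results

The first theorem makes no assumption on Jacobi fields.

**Theorem A.** Let $1<\gamma<2$. Suppose $r_k\to0$ and $u_{r_k}\to b\in\mathcal B_\ell$, where $1\le\ell\le d-2$ and $b$ has spine $\Lambda$. Suppose there are $\varepsilon>0$ and points $p_k^1,\dots,p_k^\ell$ such that the $p_k^i/r_k$ converge to linearly independent vectors and
$$u(p_k^i)\le r_k^{\beta+\varepsilon}.$$
Then $b$ is the unique blow-up. Moreover, for some $c,\alpha>0$ and all small $r$,
$$\|u_r-b\|_{L^\infty(B_1)}\le C|\log r|^{-c},\qquad \sup_{B_r}|\nabla_\Lambda u|\le Cr^{\beta-1+\alpha}.$$

The hypothesis concerns a single sequence of scales, and the $p_k^i$ may be any zeros of $u$ in the required position. This gives unconditional results.

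**Theorem B.** Let $1<\gamma<2$, with $d$ arbitrary.

1. For $\ell\ge1$, $\dim_{\mathcal H}(\mathcal N\cap S_\ell)\le\ell-1$. In particular, the blow-up is unique $\mathcal H^\ell$-a.e. on each $S_\ell$, and $\dim_{\mathcal H}\mathcal N\le d-5$ for $d\ge5$.
2. If $d=5$, the blow-up is unique at every free boundary point that is not an isolated zero of $u$.
3. For $1\le\ell\le d-2$, the whole of $S_\ell\setminus\mathcal N$ is covered by countably many $\ell$-manifolds, each of class $C^{1,\alpha}$ for some $\alpha>0$.

Part 3 holds even where convergence to the blow-up is only logarithmic. Next, the question of [CT] has a negative answer.

**Theorem C.** For some $\gamma\in(1,2)$ there is a cone in $\mathbb R^4$, positive away from $0$, that is not translational. Its cylindrical extensions violate the hypothesis of [CT, Thm. 1.1] in every dimension $d\ge5$.

Finally, for $\gamma<1$ we remove the positivity assumption.

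**Theorem D.** Let $0<\gamma<1$. Suppose one blow-up $b$ has only regular free boundary points away from $0$. Then $b$ is the unique blow-up, and $\|u_r-b\|_{L^\infty(B_1)}\le C|\log r|^{-c}$ for some $c>0$ and all small $r$.

**Corollary.** Blow-ups are unique at every free boundary point if $d=3$ and $\gamma\in(0,2)$, or if $d=4$ and $\gamma\in(0,\frac23]\cup[1,2)$.

*Proof.* For $\gamma\ge1$ use [Ca, CT]. All cones are half-space solutions in $\mathbb R^2$ when $\gamma<1$ [AP], and in $\mathbb R^3$ when $\gamma\le\frac23$ [FR]. By dimension reduction, Theorem D applies in the remaining cases. ∎

I do not prove that $\mathcal N$ is always empty. For $\gamma>1$, uniqueness remains open on the possible exceptional set in Theorem B.

**Credit for methods.** We use Simon's Łojasiewicz inequality and three-annulus method [S1], with a Lyapunov function of Haraux–Jendoubi type [HJ]. Exploiting nearby singular points goes back to [S2]. Lemmas 2.1 and 2.2 are versions of the almost-convexity and directional monotonicity arguments for obstacle-type problems [Ca, AP, Bo].

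## 2. Small values force small derivatives

In §§2–3 we assume that $1<\gamma<2$, $d\ge3$, and that some blow-up at $0$ has a spine of codimension at least $2$. Then all blow-ups do, because half-space and one-dimensional blow-ups are unique. Constants may depend on $u$.

The bound $u\le C|x|^\beta$ and Schauder estimates make $\{u_r\}$ precompact in $C^2_{\rm loc}$. In particular $|\nabla u|\le C|x|^{\beta-1}$. Let $\mathcal C$ be the compact set of blow-ups. Write $u^t=u_{e^{-t}}$ and
$$\omega(t)=\sup_{\tau\ge t}\operatorname{dist}_{C^2(\overline B_2)}(u^\tau,\mathcal C).$$
Then $\omega(t)\to0$. Since $\partial_tu^t=(\beta-x\cdot\nabla)u^t$,
$$|\partial_tu^t|+|\partial_t^2u^t|\le C\omega(t)\quad\text{in }B_2.\tag{2.1}$$
A derivative $v=\partial_eu$ vanishes on $\{u=0\}$ and solves $\Delta v=f'(u)v$ elsewhere. Hence $|v|$ is subharmonic.

**Lemma 2.1.** There is $\varepsilon_0>0$ such that $D^2u\ge-C|x|^{\beta-2+\varepsilon_0}I$ near $0$.

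*Proof.* Put $s=\gamma-1$ and $\lambda=\lambda_d(\beta)$. Since $s\lambda=(\beta-2)(\beta+d-2)>\lambda_d(\beta-2)$, we can fix $\mu>\mu'>\beta-2$ with $\lambda_d(\mu)<s\lambda$.

For $b\in\mathcal C$ and $\theta=x/|x|$, let $\Psi=|x|^\mu(b(\theta)+\eta)^s$. Concavity and the equation $\Delta_\theta b=f(b)-\lambda b$ give
$$|x|^2\Delta\Psi\le\pi(b(\theta))\Psi,\qquad \pi(\tau)=\lambda_d(\mu)+s\,\frac{f(\tau)-\lambda\tau}{\tau+\eta}.$$
For small $\eta>0$ and all $\tau>0$,
$$f'(\tau)-\pi(\tau)=\frac{\eta f'(\tau)+\tau s\lambda}{\tau+\eta}-\lambda_d(\mu)>0.$$
Indeed, either $f'(\tau)\ge s\lambda$ or $\tau$ is bounded below. Fix such an $\eta$.

Note that $f'(0+)=\infty$ and $|x|^2f'(u_r)=f'(u_r/|x|^\beta)$. So, given $\varrho>0$, for every small $r$ we can choose $b\in\mathcal C$ with $\Delta\Psi\le f'(u_r)\Psi$ on $\{\varrho\le|x|\le1,\ u_r>0\}$.

For a unit vector $e$, the continuous function $g=(\partial_{ee}u_r)^-$ vanishes on $\{u_r=0\}$. On $\{g>0\}$ it satisfies $\Delta g\ge f'(u_r)g$, because $f''<0$. In particular $g$ is subharmonic. The maximum principle gives
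$$g\le\big(\eta^{-s}\Psi+(\varrho/|x|)^{d-2}\big)\sup_{B_1}g\qquad(\varrho\le|x|\le1).$$
Choose first $\rho$ and then $\varrho<\rho$ small. We obtain $\sup_{B_\rho}g\le\rho^{\mu'}\sup_{B_1}g$ for all small $r$, uniformly in $e$. Iterating proves the lemma with $\varepsilon_0=\mu'-\beta+2$. ∎

**Lemma 2.2.** There is $\delta_0>0$ with the following property. If $\tilde u\ge0$ is a solution, $\xi\in\mathbb R^d$, and $\partial_\xi\tilde u\ge\tilde u-\delta_0$ in $B_1$, then $\partial_\xi\tilde u\ge\tilde u$ in $B_{1/2}$.

*Proof.* Let $h=\tilde u-\partial_\xi\tilde u$. Where $h>0$ we have $\tilde u>0$ and, by concavity,
$$\Delta h=f(\tilde u)+f'(\tilde u)(h-\tilde u)\ge f(h).$$
Let $c_0|x|^\beta$ be the radial solution, and put $\delta_0=c_02^{-\beta}$. For $x_1\in B_{1/2}$, the function $h-c_0|x-x_1|^\beta$ is nonpositive on $\partial B_{1/2}(x_1)$. It has no positive interior maximum, since $f$ is strictly increasing. Hence $h(x_1)\le0$. ∎

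**Lemma 2.3.** There is $C$ such that, for all small $\rho$ and all $e\in\mathbb R^d$,
$$\sup_{B_\rho}|\partial_eu|\le2^{-\beta-1}\sup_{B_{2\rho}}|\partial_eu|+C\sup_{B_{2\rho}}(\partial_eu)^+.$$

*Proof.* Suppose not. After changing signs and normalizing, there are $\rho_k\to0$ and $v_k=\partial_{\xi_k}u_{\rho_k}$ with
$$\sup_{B_1}|v_k|=1,\qquad -1/k\le v_k\le2^{\beta+1}\quad\text{in }B_2.$$
Along a subsequence, $u_{\rho_k}\to b$ with spine $\Lambda$, and $v_k\to v\ge0$ locally uniformly off $\Lambda$ and in $L^2(B_2)$. Subharmonicity of $|v_k|$ shows that $v\not\equiv0$. Since $B_2\setminus\Lambda$ is connected and $\Delta v=f'(b)v$ there, $v>0$ off $\Lambda$.

Choose $K$ with $Kv>b$ on $\overline B_1\cap\{b\ge\delta_0/4\}$. For a fixed large $k$ we then have $Kv_k\ge u_{\rho_k}-\delta_0/2$ in $B_1$. By Lemma 2.2, $\partial_\xi u_{\rho_k}\ge0$ in $B_{1/2}$ for all $\xi$ near $K\xi_k$. Since $u(0)=0$, the function $u$ vanishes on a truncated open cone with vertex $0$. Then $b$ vanishes on an open set, a contradiction. ∎

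**Proposition 2.4.** Let $0<\varepsilon\le\varepsilon_0$ and $\kappa=\varepsilon/\beta$. If $r$ is small, $|p|\le r$ and $u(p)\le r^{\beta+\varepsilon}$, then
$$\sup_{B_\rho}|p\cdot\nabla u|\le C\rho^\beta\qquad\text{for }r^{1+\kappa}\le\rho\le2r.$$

*Proof.* For such $\rho$ and $x\in B_\rho$, Taylor's formula and Lemma 2.1 give
$$u(p)\ge u(x)+(p-x)\cdot\nabla u(x)-Cr^{\beta+\varepsilon}.$$
Thus $p\cdot\nabla u\le C\rho^\beta$ in $B_\rho$. Put $M(\rho)=\rho^{-\beta}\sup_{B_\rho}|p\cdot\nabla u|$. Lemma 2.3 gives $M(\rho)\le\frac12M(2\rho)+C$ for $r^{1+\kappa}\le\rho\le r$. Since $M\le C$ on $[r,2r]$, iteration finishes the proof. ∎

## 3. Proof of Theorem A

Fix $b\in\mathcal C\cap\mathcal B_\ell$ with spine $\Lambda$. Write $N(v,r)^2=r^{-d}\int_{B_r}v^2$.

**Lemma 3.1.** There is a discrete set $\mathcal I_b\subset\mathbb R$ such that, for each $\sigma\notin\mathcal I_b$, the following holds for some $\delta>0$. If $\tilde u$ is a solution with $\|\tilde u-b\|_{L^\infty(B_1)}\le\delta$ and $e\in\mathbb R^d$, then the numbers $n_j=2^{j\sigma}N(\partial_e\tilde u,2^{-j})$ satisfy
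$$2n_1^2\le n_0^2+n_2^2.$$

*Proof.* On the unit sphere $\mathbb S$, take the Friedrichs extension of $-\Delta_\theta+f'(b)$ from $C_c^\infty(\mathbb S\setminus\Lambda)$. Its form domain embeds in $H^1(\mathbb S)$, so it has an orthonormal eigenbasis $\varphi_i$. Write the eigenvalues as $\lambda_d(\mu_i)$ with $0<\mu_i\to\infty$, and set $\mathcal I_b=\{\mu_i\}$.

If the lemma fails, we find $\tilde u_k\to b$ and derivatives $v_k$ of $\tilde u_k$ with $n_1=1$ and $n_0^2+n_2^2<2$. By subharmonicity the $v_k$ are locally bounded. A subsequence converges in $L^2_{\rm loc}(B_1)$ to a locally bounded $v$ solving $\Delta v=f'(b)v$ off $\Lambda$. For this limit, $n_1=1$ and $n_0^2+n_2^2\le2$.

Since $\operatorname{codim}\Lambda\ge2$, linear cutoffs vanishing near $\Lambda$ have bounded Dirichlet energy. Caccioppoli's inequality therefore gives $|\nabla v|^2+f'(b)v^2\in L^1_{\rm loc}(B_1)$. As $f'(b)\simeq\operatorname{dist}(\cdot,\Lambda)^{-2}$, the same cutoffs show that $v(r\,\cdot)$ is in the form domain for a.e. $r$.

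Each coefficient $\int_{\mathbb S}v(r\theta)\varphi_i$ thus solves an Euler equation. It is bounded near $r=0$, so it is a multiple of $r^{\mu_i}$. Consequently $N(v,r)^2=\sum c_i^2r^{2\mu_i}$, and
$$0\ge n_0^2+n_2^2-2n_1^2=\sum c_i^2(1-4^{\sigma-\mu_i})^2.$$
This forces $v=0$, contradicting $n_1=1$. ∎

The next lemma says that the cone barely moves while $\ell$ independent derivatives decay exponentially in $t$.

**Lemma 3.2.** There is $\delta>0$ such that, for all $A,\alpha,\eta>0$, there is $t_*$ with the following property. Let $T$ be an $\ell$-dimensional subspace within distance $\delta$ of $\Lambda$. Let $I$ be an interval with left endpoint $t_1\ge t_*$ on which
$$\|u^t-b\|_{L^\infty(B_1)}\le\delta,\qquad \sup_{B_2}|\nabla_Tu^t|\le a(t):=Ae^{-\alpha(t-t_1)}.$$
Then $\|u^t-u^{t'}\|_{L^\infty(B_1)}\le\eta$ for all $t,t'\in I$. If $I$ is unbounded, $u^t$ converges in $L^\infty(B_1)$ at rate $O(t^{-c})$ for some $c>0$.

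*Proof.* Put $n=d-\ell$. Identify $T^\perp$ with $\Lambda^\perp$ by a rotation close to the identity. Let $U(t)$ and $B>0$ be the restrictions of $u^t$ and $b$ to the unit spheres of these subspaces. For small $\delta$ and large $t_*$, interior estimates show that $U(t)$ is $C^3$-close to $B$. Define
$$E(U)=\frac12\int_{\mathbb S^{n-1}}\big(|\nabla U|^2-\lambda_n(\beta)U^2+U^\gamma\big),\qquad \mathcal M=-\Delta_\theta U-\lambda_n(\beta)U+f(U).$$
Unmarked norms are in $L^2(\mathbb S^{n-1})$. Since the integrand is analytic near $B$, [S1, Thm. 3] gives $\vartheta\in(0,\frac12)$ with
$$|E(U)-E(B)|^{1-\vartheta}\le C\|\mathcal M\|.\tag{3.1}$$

Restricting the equation to $T^\perp$ gives
$$U_{tt}=mU_t+\mathcal M+g,\qquad m=2\beta+n-2,\quad g=-\Delta_Tu^t.$$
Near the slice sphere, $u^t$ is bounded below. Gradient estimates for the linear equation satisfied by $\nabla_Tu^t$ give $|g|\le Ca$. Put $R=\|U_t\|+\|\mathcal M\|+a$. By (2.1), $R\le C(\omega+a)$.

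We compute
$$\frac d{dt}\Big(E(U)-\tfrac12\|U_t\|^2\Big)=-m\|U_t\|^2-\langle g,U_t\rangle,$$
and, using $f'>0$,
$$\frac d{dt}\langle\mathcal M,U_t\rangle\ge-\lambda_n(\beta)\|U_t\|^2+\langle\mathcal M,\mathcal M+mU_t+g\rangle\ge\tfrac12\|\mathcal M\|^2-C\|U_t\|^2-Ca^2.$$
Hence, for small $\epsilon>0$ and large $K$, the function
$$\Phi=E(U)-E(B)-\tfrac12\|U_t\|^2-\epsilon\langle\mathcal M,U_t\rangle+Ka^2$$
satisfies $\Phi'\le-cR^2<0$. By (3.1), $|\Phi|^{1-\vartheta}\le CR$. So $(\operatorname{sgn}\Phi\,|\Phi|^\vartheta)'\le-cR$, except at the at most one zero of $\Phi$. Therefore
$$\|U(t)-U(t')\|\le C\big(|\Phi(t)|^\vartheta+|\Phi(t')|^\vartheta\big),\qquad |\Phi|\le C(\omega+a)^{1/(1-\vartheta)}.\tag{3.2}$$
These constants do not depend on $T$ or $I$.

For $(y,z)\in(T^\perp\times T)\cap B_1$ we have
$$\big|u^t(y,z)-|y|^\beta U(t,y/|y|)\big|\le a(t)+2\omega(t).$$
The $U(t)$ are uniformly Lipschitz. So (3.2) gives oscillation at most $\eta/2$ on $I\cap[t_1+L,\infty)$, provided $L$ and $t_*$ are large. On $I\cap[t_1,t_1+L]$ the oscillation is at most $CL\omega(t_*)$, by (2.1). Enlarging $t_*$ proves the first claim.

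If $I$ is unbounded, then $\Phi\downarrow0$ and $\Phi'\le-c\Phi^{2-2\vartheta}$. Thus $\Phi=O(t^{-1/(1-2\vartheta)})$. By (3.2) and interpolation, $U(t)$ converges uniformly at a power rate. The second claim follows from
$$u^t(y,z)=|y|^\beta U(t-\log|y|,y/|y|)+O(a(t)).\qquad∎$$

**Proof of Theorem A.** We may assume $\varepsilon\le\varepsilon_0$. Multiplying $r_k$ by a constant, we may also assume $|p_k^i|\le r_k$. The limits of $p_k^i/r_k$ are zeros of $b$, so $T_k=\operatorname{span}_i\{p_k^i\}\to\Lambda$. Put $t_k=-\log r_k$ and $t_k'=(1+\kappa)t_k$, where $\kappa=\varepsilon/\beta$.

*Forward step.* Unit vectors of $T_k$ are combinations of the $p_k^i/r_k$ with bounded coefficients. So Proposition 2.4 gives
$$\sup_{B_2}|\nabla_{T_k}u^t|\le Ce^{-(t-t_k)}\qquad(t_k\le t\le t_k').\tag{3.3}$$
Apply Lemma 3.2, with arbitrarily small $\eta$, on the largest interval $[t_k,t]\subset[t_k,t_k']$ on which the rescalings are $\delta$-close to $b$. By continuity this interval is all of $[t_k,t_k']$ for large $k$, and $u^{t_k'}\to b$.

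*Backward step.* Fix $0<\alpha\le\kappa/(1+\kappa)$ with $\sigma=\beta-1+\alpha\notin\mathcal I_b$. Take $\delta$ small enough for both lemmas. Let $t_*$ be large, to be fixed below. For large $k$, let $\tau_k\ge t_*$ be minimal such that $\|u^t-b\|_{L^\infty(B_1)}\le\delta$ on $[\tau_k,t_k']$.

For a unit vector $e\in T_k$, put $n(t)=e^{\alpha t}\|\partial_eu^t\|_{L^2(B_1)}$. By Lemma 3.1, $n^2$ is convex along each progression of step $\log2$ in $[\tau_k,t_k']$. Within $\log2$ of the left endpoint, $n\le Ce^{\alpha\tau_k}$. Within $\log2$ of the right endpoint, (3.3) gives $n\le Ce^{\alpha t_k'-\kappa t_k}\le C$. Hence $n\le Ce^{\alpha\tau_k}$ throughout.

Use this bound at time $t-\log4$ together with subharmonicity. When $t\le\tau_k+\log4$, use the trivial gradient bound instead. We get
$$\sup_{B_2}|\nabla_{T_k}u^t|\le Ae^{-\alpha(t-\tau_k)}\qquad(\tau_k\le t\le t_k'),\tag{3.4}$$
with $A$ independent of $k$ and $t_*$.

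Now fix $t_*$ from Lemma 3.2 for these $A,\alpha$ and $\eta=\delta/4$. Then $\|u^{\tau_k}-b\|_{L^\infty(B_1)}\le\delta/2$ for large $k$, and minimality forces $\tau_k=t_*$. Let $k\to\infty$. The closeness to $b$ and (3.4) now hold on $[t_*,\infty)$, with $\Lambda$ in place of $T_k$. This is the claimed derivative estimate. Lemma 3.2 gives convergence with the claimed rate, and the limit must be $b$. ∎

## 4. Proof of Theorem B

**Parts 1 and 2.** Let $x\in\mathcal N\cap S_\ell$ and $\delta\in(0,1)$. We claim that, for all small $r$, the set $\{u=0\}\cap B_r(x)$ lies within $\delta r$ of an $(\ell-1)$-plane through $x$.

Suppose not, and take $x=0$. Along some $r_k\to0$ we can choose $\ell$ zeros in $B_{r_k}$, each at distance at least $\delta r_k$ from the span of its predecessors. A subsequential blow-up then vanishes at $\ell$ independent points. Its spine has dimension exactly $\ell$, and $\ell\le d-4$ by (1.1). Theorem A gives uniqueness, a contradiction.

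Let $E_i\subset\mathcal N\cap S_\ell$ consist of the points where the claim holds for all $r<1/i$. For $x\in E_i$ and $r<1/i$, the set $E_i\cap B_r(x)$ is covered by $C_d\delta^{1-\ell}$ balls of radius $\delta r$ centred in $E_i$. Iterating,
$$\dim_{\mathcal H}E_i\le\ell-1+\frac{\log C_d}{\log(1/\delta)}.$$
Take the union over $i$, and then let $\delta\to0$. Since $\mathcal N\subset S_{d-4}$, Part 1 follows. For $\ell=1$ the claim says that $x$ is an isolated zero, which proves Part 2.

**Part 3.** Points with a unique blow-up in $\mathcal B_0$ are isolated zeros, so there are countably many. Consider any other point of $S_\ell\setminus\mathcal N$. Take it to be $0$, and let $b$ be its blow-up. Set $\kappa=\varepsilon_0/\beta$ and
$$|e|_r=r^{1-\beta}N(\partial_eu,r),\qquad V_\alpha=\{e:|e|_r=O(r^\alpha)\text{ as }r\to0\}.$$
For $\alpha>0$ the $V_\alpha$ are subspaces of the spine, and they decrease with $\alpha$. So they equal a fixed subspace $V$ for all $\alpha\in(0,\alpha_2]$, for some $\alpha_2\le\kappa/(1+\kappa)$. Choose $\alpha_1\in(0,\alpha_2)$ with $\beta-1+\alpha_1\notin\mathcal I_b$. We may take both exponents rational.

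For a unit vector $e\perp V$, the sequence $4^{j\alpha_1}|e|_{2^{-j}}^2$ is unbounded. By Lemma 3.1 it is convex from an index independent of $e$. So it increases strictly at some later step, and at all steps after that. Strict increase at a given step is an open condition on $e$. By compactness, one step works for all such $e$. Thus, for $r<r_0$,
$$|e|_r\ge C^{-1}r^{\alpha_1}|e|\quad(e\perp V),\qquad |e|_r\le Cr^{\alpha_2}|e|\quad(e\in V).$$
Put $\alpha=\alpha_2-\alpha_1$. The triangle inequality gives, for every unit vector $e$,
$$\operatorname{dist}(e,V)\le C\big(r^{-\alpha_1}|e|_r+r^\alpha\big).\tag{4.1}$$

Let $p\ne0$ be a zero of $u$ near $0$, and put $e=p/|p|$ and $\rho=|p|^{1+\kappa}$. Proposition 2.4 gives $|e|_\rho\le C\rho/|p|\le C\rho^{\alpha_2}$. By (4.1),
$$\operatorname{dist}(p,V)\le C|p|^{1+\alpha}.\tag{4.2}$$

Write $V_x$ for this subspace at the point $x$. Split the points into countably many sets of small diameter, on each of which $\dim V_x$, the exponents, the constants and the radii can be taken the same. Let $x,x'$ belong to one such set, let $r=|x-x'|$, and let $e\in V_{x'}$ be a unit vector. Since $B_r(x)\subset B_{2r}(x')$, the seminorm centred at $x$ satisfies $|e|_r\le Cr^{\alpha_2}$. Then (4.1) and (4.2) give
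$$\operatorname{dist}(V_x,V_{x'})\le C|x-x'|^\alpha,\qquad \operatorname{dist}(x'-x,V_x)\le C|x-x'|^{1+\alpha}.$$
So the set is a graph over a subset of one of the $V_x$, and it satisfies Whitney's $C^{1,\alpha}$ conditions. By Whitney's extension theorem it lies in a $C^{1,\alpha}$ graph of dimension $\dim V_x\le\ell$. ∎

## 5. Proof of Theorem C

Write $x=(y_1,y_2)\in\mathbb R^2\times\mathbb R^2$, with $|y_1|=r\cos\phi$ and $|y_2|=r\sin\phi$. On functions of $\phi$, the spherical Laplacian is $\mathcal Dg=g''+2\cot(2\phi)g'$.

Treat $\beta\ge4$ as a parameter. Put $\lambda=\beta(\beta+2)$ and $s=1-2/\beta$. If $\frac\gamma2c_0^{\gamma-2}=\lambda$, the equation for $B=c_0r^\beta g(\phi)$ is
$$\mathcal Dg+\lambda(g-g^s)=0.$$
We shoot from $g(0)=a\ge1$, $g'(0)=0$. To include $a=1$, write $g=1+(a-1)h$, where
$$\mathcal Dh+k(g)h=0,\quad h(0)=1,\quad h'(0)=0,\qquad k(g)=\lambda\frac{g-g^s}{g-1}.$$
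The function $k$ is smooth and positive on $(0,\infty)$. It is increasing, because $g-g^s$ is convex.

**Step 1: the shooting sets.** Let $\phi_0$ be the first zero of $g$ in $(0,\pi/4]$, or $\pi/4$ if there is none. Partition the parameters $(a,\beta)$ into three sets:

- $\mathsf P$: $h'$ vanishes somewhere in $(0,\phi_0)$;
- $\mathsf Q$: $h'<0$ on $(0,\phi_0]$;
- $\mathsf Z$: $h'<0$ on $(0,\phi_0)$ and $h'(\phi_0)=0$.

Where $g>0$, zeros of $h'$ are simple. Hence $\mathsf P$ is relatively open. So is $\mathsf Q$, because $h''(0)<0$ and a transversal arrival of $g$ at zero is stable. Thus $\mathsf Z$ is closed.

On $\mathsf Z$ we cannot have $g(\phi_0)=0$. Otherwise, extending $g$ by zero would give a cone whose zero set is neither a subspace nor a half-space. So $\phi_0=\pi/4$ and $g>0$ on $[0,\pi/4]$. Even reflection about $\pi/4$ gives a positive cone $B$.

On the sphere, $f'(B)=q:=s\lambda g^{s-1}$. Also $\lambda_4(\beta-1)=\beta^2-1$. Define the continuous function $\nu:\mathsf Z\to\mathbb R$ by
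$$\nu=\min_{\psi(\pi/4)=0}\frac{\int_0^{\pi/4}\big(\psi'^2+(q-\beta^2+1)\psi^2\big)\sin2\phi\,d\phi}{\int_0^{\pi/4}\psi^2\sin2\phi\,d\phi}.$$
If $\nu=0$, odd reflection of a minimizer about $\pi/4$ gives a nonzero solution $v=r^{\beta-1}\psi(\phi)$ of $\Delta v=f'(B)v$. This solution is even under $x\mapsto-x$, while all directional derivatives of $B$ are odd. So it suffices to find a zero of $\nu$.

**Step 2: $\nu>0$ if $a=1$ or $\beta=4$.** We have $q-\beta^2+1=s\,\mathcal Dg/g-3$. The first eigenvalue of $-\mathcal D$ with our boundary condition is $8$, with eigenfunction $\cos2\phi$. For $a=1$ this gives $\nu=5$. In general, as in [CT, Lemma 7.9],
$$\int\Big(\psi'^2+\frac{\mathcal Dg}g\psi^2\Big)\sin2\phi=\int g^2\big((\psi/g)'\big)^2\sin2\phi\ge0.$$
Hence $\nu\ge8(1-s)-3$, which equals $1$ when $\beta=4$.

**Step 3: for large $\beta$, $(1,\beta)\in\mathsf P$, and $\nu<0$ at every $(a,\beta)\in\mathsf Z$.** Note that $k(\frac12)=\lambda(2^{2/\beta}-1)\ge\beta$. If $g\ge\frac12$ on $[\frac\pi{32},\frac\pi{16}]$ and $\beta$ is large, Sturm comparison gives two zeros of $h$ there. In particular $(1,\beta)\in\mathsf P$.

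On $\mathsf Z$, $h$ is strictly decreasing, so $g\le\frac12$ on $[\frac\pi{16},\frac\pi4]$. On this interval,
$$g''\ge\mathcal Dg=\lambda(g^{-2/\beta}-1)g\ge\beta g,\qquad g'(\pi/4)=0.$$
Comparison with $\cosh(\sqrt\beta(\frac\pi4-\phi))$, and convexity of $g$, give
$$g+|g'|\le Ce^{-c\sqrt\beta}\quad\text{on }[\tfrac\pi8,\tfrac\pi4],$$
with absolute constants. On the other hand, $\mathcal Dg\ge-\lambda a$ gives $g'\ge-\lambda a\phi$. So $g\ge\frac12$ on $[0,\lambda^{-1/2}]$.

Let $w=\beta g\cos\phi-g'\sin\phi$. Then $\partial_{x_1}B=c_0r^{\beta-1}w(\phi)\,x_1/|y_1|$. The linearized equation for this derivative reads
$$-\mathcal Dw+(q-\beta^2+1)w=-w/\cos^2\phi.$$
Fix a cutoff $\chi$ with $\chi=1$ on $[0,\pi/8]$ and $\chi(\pi/4)=0$. For $\psi=\chi w$, the numerator in the definition of $\nu$ equals
$$\int_0^{\pi/4}\Big(\chi'^2-\frac{\chi^2}{\cos^2\phi}\Big)w^2\sin2\phi\,d\phi\le C\beta^2e^{-2c\sqrt\beta}-c'\frac{\beta^2}\lambda.$$
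Here we used $w\ge\beta/4$ on $[0,\lambda^{-1/2}]$. The right side is negative for large $\beta$. Fix such a value $\beta_1>4$.

**Step 4: large $a$.** As $a\to\infty$, and as long as $g>0$, the function $g/a$ converges in $C^1$ to the regular solution of $\mathcal DG+\lambda G=0$ with $G(0)=1$. The convergence is uniform for $\beta\in[4,\beta_1]$. Since $\lambda>8$, $G$ decreases to a transversal zero before $\pi/4$. Also, the equation gives $g'<0$ for $\phi>0$ as long as $g>1$. Hence $\{a_1\}\times[4,\beta_1]\subset\mathsf Q$ for some large $a_1$.

**Step 5: conclusion.** Let $\mathsf R=[1,a_1]\times[4,\beta_1]$, and suppose that $\nu$ has no zero. Then $\mathsf Z\cap\mathsf R$ is the disjoint union of the compact sets $\mathsf Z_\pm=\{\pm\nu>0\}\cap\mathsf R$.

The two top corners of $\mathsf R$ are joined in $\mathsf R\setminus\mathsf Z_+$ by the top side. They are joined in $\mathsf R\setminus\mathsf Z_-$ by the other three sides. These two relatively open sets cover $\mathsf R$, and $H_1(\mathsf R)=0$. By the Mayer–Vietoris sequence, the corners are joined in their intersection $\mathsf R\setminus\mathsf Z$. This is impossible: one corner lies in $\mathsf P$, the other in $\mathsf Q$, and these disjoint open sets cover $\mathsf R\setminus\mathsf Z$. ∎

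## 6. Proof of Theorem D

Now $0<\gamma<1$. Put $\mathbb S=\mathbb S^{d-1}$, $m=2\beta+d-2$, $U(t)=u_{e^{-t}}|_{\mathbb S}$, and
$$\mathcal F(U)=\int_{\mathbb S}\big(|\nabla U|^2-\lambda_d(\beta)U^2+U^\gamma\big).$$
Up to boundary terms, the Alt–Phillips energy is $\int e^{-mt}(\|U_t\|^2+\mathcal F(U))\,dt$, where the norm is that of $L^2(\mathbb S)$. Weiss' monotonicity formula [W] takes the form
$$\mathsf e(t):=\mathcal F(U)-\|U_t\|^2-\mathcal F(b)\downarrow0,\qquad \mathsf e'=-2m\|U_t\|^2.\tag{6.1}$$
We use two known regularity results.

**(R1)** ([DS, Thm. 1.4 and its improvement of flatness]; [CT2, Thm. 1.1, Lemma 2.3].) Suppose a minimizer is sufficiently close in $L^\infty(B_1)$ to a half-space solution. Then in $B_{1/2}$ its free boundary is a graph. This graph, and $u^{1/\beta}$ up to it, have universal $C^{1,\alpha_0}$ bounds for some $\alpha_0>0$. Both are $C^\infty$.

**(R2)** ([AFV, Cor. 1.3], for time-independent solutions.) Let $w$ be a smooth defining function of a smooth domain, and let $a>-1$. Consider weak solutions of the conormal problem
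$$-\operatorname{div}(w^aA\nabla\phi)=\operatorname{div}(w^ah)+w^ah_0,$$
with $A$ symmetric and uniformly elliptic, $A,h\in C^\alpha$, and $h_0\in L^\infty$. They are $C^{1,\alpha}$ up to the boundary, with the corresponding estimate.

**Step 1: a fixed domain.** We use a global hodograph-type transform. Let $w=b^{1/\beta}|_{\mathbb S}$, $D=\{w>0\}$ and $d\mu=w^{2\beta-2}d\theta$. By (R1), $D$ is smooth, $w\in C^\infty(\overline D)$, and $\nabla w\ne0$ on $\partial D$. Thus $k=w+|\nabla w|^2>0$ on $\overline D$. Define
$$\Psi(\theta,z)=\Big(\frac{\theta-z\nabla w}{|\theta-z\nabla w|},\ (1+z)w\Big).$$
The scalar product of $\partial_z\Psi(\theta,0)$ with the graph normal $(-\nabla w,1)$ is $k>0$. So, for small $|z|$, $\Psi$ parametrizes a neighbourhood of the graph of $w|_{\overline D}$ in $\mathbb S\times[0,\infty)$.

For small $\phi\in C^1(\overline D)$, the set $\Psi(\operatorname{graph}\phi)$ is the graph of a function $W_\phi$, which we extend by zero. If $U=W_\phi^\beta$, a change of variables gives
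$$\mathcal E(\phi):=\mathcal F(U)=\int_DF(\theta,\phi,\nabla\phi)\,d\mu,\qquad \|U_t\|^2=\int_DK(\theta,\phi,\nabla\phi)\phi_t^2\,d\mu.$$
The functions $F(\theta,z,p)$ and $K(\theta,z,p)$ are smooth up to $\partial D$. They are holomorphic in $(z,p)$ on a fixed complex neighbourhood of $0$.

At $z=0$, the Jacobian is $j=1-p\cdot\nabla w$, and
$$\nabla W_\phi=\nabla w+kp/j,\qquad \partial_tW_\phi=k\phi_t/j.$$
So $F(\theta,0,p)$ equals $\beta^2k^2|p|^2/j$ plus an affine function of $p$. Therefore
$$F_{pp}(\theta,0,0)=2\beta^2k^2I,\qquad K(\theta,0,0)=\beta^2k^2.\tag{6.2}$$

Fix $0<\alpha<\alpha_0$. We claim:

$(*)$ If $t$ is large and $\|U(t)-b\|$ is small, then $U=W_\phi^\beta$ on $[t-3,t+3]$, with $\phi$ as small as we wish in $C^{1,\alpha}([t-3,t+3]\times\overline D)$.

Indeed, suppose $t_i\to\infty$ and $U(t_i)\to b$. Since blow-ups are homogeneous, $u_{e^{-t_i}}\to b$ locally uniformly. By nondegeneracy [AP], the free boundaries converge too. By (R1) and interior estimates, the graphs of the $1/\beta$-th powers over the closed positivity sets converge in $C^{1,\alpha}$ on annuli, as manifolds with boundary. The implicit function theorem gives $(*)$.

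**Step 2: control of the gradient.** Let $H$ be the completion of $C^1(\overline D)$ in the $H^1(\mu)$ norm. The weighted Hardy inequality near $\partial D$ shows that $H$ embeds compactly in $L^2(\mu)$.

In the situation of $(*)$, minimality of $u$ makes $\phi$ stationary for
$$\iint e^{-mt}\big(F+K\phi_t^2\big)\,d\mu\,dt.$$
The variations are $C^1$ and compactly supported in $t$, and need not vanish on $\partial D$. Applying this to $b$ itself shows that $\mathcal E'(0)=0$.

The Euler–Lagrange equation is invariant under translations in $t$, and it is uniformly elliptic relative to $\mu$ by (6.2). So a difference quotient $\phi^h$ in $t$ solves a homogeneous linear weighted equation with bounded coefficients. Test it with $\chi(t)^2\phi^h$, where $\chi$ is a cutoff, and let $h\to0$. This gives
$$\int_t^{t+1}\!\!\int_D(\phi_{tt}^2+|\nabla\phi_t|^2)\,d\mu\le C\int_{t-1}^{t+2}\!\!\int_D\phi_t^2\,d\mu.$$
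At almost every time the equation now reads
$$\mathcal E'(\phi)[\zeta]=\int_D\Big(2\big((K\phi_t)_t-mK\phi_t\big)\zeta-\phi_t^2(K_z\zeta+K_p\cdot\nabla\zeta)\Big)d\mu.$$
Together with (6.1), this yields
$$\int_t^{t+1}\|\mathcal E'(\phi)\|_{H^*}^2\le C\big(\mathsf e(t-1)-\mathsf e(t+2)\big).\tag{6.3}$$

**Step 3: a Łojasiewicz inequality.** We show that, for some $\vartheta\in(0,\frac12)$ and all small $\phi\in X:=C^{1,\alpha}(\overline D)$,
$$|\mathcal E(\phi)-\mathcal E(0)|^{1-\vartheta}\le C\|\mathcal E'(\phi)\|_{H^*}.\tag{6.4}$$

Let $Y\subset H^*$ consist of the functionals $\zeta\mapsto\int(h\cdot\nabla\zeta+h_0\zeta)\,d\mu$ with $h\in C^\alpha(\overline D)$ and $h_0\in C(\overline D)$. Give it the quotient norm. Then $\mathcal E':X\to Y$ is analytic near $0$.

Let $L=\mathcal E''(0)$. Let $\Pi$ be the $L^2(\mu)$-projection onto locally constant functions, and set
$$L_0\phi[\zeta]=\int_D\big(2\beta^2k^2\nabla\phi\cdot\nabla\zeta+(\Pi\phi)\zeta\big)d\mu.$$
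By Lax–Milgram, $L_0:H\to H^*$ is an isomorphism. By (R2), so is $L_0:X\to Y$. By (6.2), $L-L_0$ contains only lower-order terms, and is compact in both settings. So $L$ is Fredholm of index zero in both.

Let $\mathcal K_X\subset\mathcal K_H$ be the two kernels. By symmetry, $L(X)$ annihilates $\mathcal K_H$. Since $Y$ separates points of $H$,
$$\dim\mathcal K_X=\operatorname{codim}_YL(X)\ge\dim\mathcal K_H.$$
So the kernels coincide. Let $P$ be the $L^2(\mu)$-projection onto this kernel. Then $L+P$ is injective, hence an isomorphism in both settings. Consequently $\mathcal T=\mathcal E'+P:X\to Y$ has an analytic local inverse.

Put $\bar\phi=\mathcal T^{-1}(P\phi)$, so that $\mathcal T\phi-\mathcal T\bar\phi=\mathcal E'(\phi)$. On a small ball of $X$, the operator $\mathcal E''$ is close to $L$ in $\mathcal L(H,H^*)$. It follows that $\|\phi-\bar\phi\|_H\le C\|\mathcal E'(\phi)\|_{H^*}$. Hence
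$$\|\mathcal E'(\bar\phi)\|_{H^*}\le C\|\mathcal E'(\phi)\|_{H^*},\qquad |\mathcal E(\phi)-\mathcal E(\bar\phi)|\le C\|\mathcal E'(\phi)\|_{H^*}^2.$$
The classical Łojasiewicz inequality, applied to $\mathcal E\circ\mathcal T^{-1}$ on the finite-dimensional kernel, gives
$$|\mathcal E(\bar\phi)-\mathcal E(0)|^{1-\vartheta}\le C\|\mathcal E'(\bar\phi)\|_{H^*}.$$
These three estimates prove (6.4).

**Step 4: convergence.** Fix $\delta$ small, and suppose that $\|U-b\|\le\delta$ on $[t_1,t_2]$, with $t_1$ large. Put $\sigma=1-2\vartheta\in(0,1)$. Since $0\le\mathsf e\le\mathcal E(\phi)-\mathcal E(0)$, (6.3) and (6.4) give
$$\mathsf e(t+2)^{1+\sigma}\le C\big(\mathsf e(t-1)-\mathsf e(t+2)\big)\qquad(t_1\le t\le t_2).$$
Unless $\mathsf e(t+2)=0$, this implies $\mathsf e(t+2)^{-\sigma}-\mathsf e(t-1)^{-\sigma}\ge c>0$. This is immediate if $\mathsf e(t+2)\le\frac12\mathsf e(t-1)$, and otherwise follows from the mean value theorem. So $\mathsf e(t)\le C(t-t_1)^{-1/\sigma}$ on $(t_1,t_2]$.

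Apply (6.1) and Cauchy–Schwarz on $[t_1,t_1+R]$ and on the intervals $[t_1+2^jR,t_1+2^{j+1}R]$. For every $R\ge1$,
$$\int_{t_1}^{t_2}\|U_t\|\,dt\le C\big(R\,\mathsf e(t_1)\big)^{1/2}+CR^{-(1-\sigma)/(2\sigma)}.$$
Choose $R$ large. Then choose $t_1$ large, with $\|U(t_1)-b\|\le\delta/4$, so that the right side is at most $\delta/4$. By continuity, $U$ never leaves the $\delta$-neighbourhood of $b$ after time $t_1$.

The same dyadic sum now gives $\int_t^\infty\|U_t\|\le Ct^{-c}$ for large $t$. Thus $U(t)$ converges at this rate, necessarily to $b$. Interpolation with the uniform Lipschitz bound gives the stated $L^\infty$ estimate. ∎

## References

- [AFV] A. Audrito, G. Fioravanti, S. Vita, *Schauder estimates for parabolic equations with degenerate or singular weights*, arXiv:2401.06038.
- [AP] H. W. Alt, D. Phillips, *A free boundary problem for semilinear elliptic equations*, J. Reine Angew. Math. 368 (1986).
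- [Bo] L. P. Bonorino, *Regularity of the free boundary for some elliptic and parabolic problems I, II*, Comm. PDE 26 (2001).
- [Ca] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998).
- [CT] M. Carducci, G. Tortone, *Uniqueness of the blow-up for some Alt-Phillips cones*, arXiv:2606.17015.
- [CT2] M. Carducci, G. Tortone, *Smoothness and stability in the Alt-Phillips problem*, arXiv:2507.10336.
- [CV] M. Carducci, B. Velichkov, *Uniqueness of one-phase cones with isolated singularity*, arXiv:2609.35175.
- [DS] D. De Silva, O. Savin, *On certain degenerate one-phase free boundary problems*, arXiv:1912.06551.
- [ESV] M. Engelstein, L. Spolaor, B. Velichkov, *Uniqueness of the blowup at isolated singularities for the Alt–Caffarelli functional*, Duke Math. J. 169 (2020).
- [FR] X. Fernández-Real, *Classification of blow-ups for the Alt–Phillips problem in three dimensions*, arXiv:2606.00538.
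- [HJ] A. Haraux, M. A. Jendoubi, *Convergence of solutions of second-order gradient-like systems with analytic nonlinearities*, J. Differential Equations 144 (1998).
- [S1] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).
- [S2] L. Simon, *Rectifiability of the singular set of energy minimizing maps*, Calc. Var. PDE 3 (1995).
- [W] G. S. Weiss, *Partial regularity for weak solutions of an elliptic free boundary problem*, Comm. PDE 23 (1998).
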